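# A short proof of dispersion for limit-periodic Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black, Damanik, Fillman and Young proved that Jacobi matrices in the Pastur–Tkachenko class disperse at the rate $t^{-1/3+\varepsilon}$. Their proof rests on a new convexity theorem for equilibrium measures. We give a short proof that does not need that theorem. It uses only Floquet theory, the Poisson representation of a positive harmonic function, and van der Corput's lemma. As a by-product, we replace the loss $t^\varepsilon$ by a power of $\log t$.

## 1. Introduction

A Jacobi matrix acts on $\ell^2(\mathbb Z)$ by
$$(H\psi)_n=a_{n-1}\psi_{n-1}+v_n\psi_n+a_n\psi_{n+1}.$$
The coefficients are real, and for some $R\ge1$ they satisfy $1/R\le a_n\le R$ and $|v_n|\le R$ for all $n$. We then call $H$ *$R$-bounded*.

The Pastur–Tkachenko class $\mathcal{PT}$ consists of those $H$ for which there are $q_k$-periodic Jacobi matrices $H_k$, $k\geq 1$, with $q_k\mid q_{k+1}$ and
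$$e^{\eta q_{k+1}}\|H-H_k\|\to0\qquad\text{for every }\eta>0.\tag{1}$$
We write $\langle t\rangle=(1+t^2)^{1/2}$. The $\ell^1\to\ell^\infty$ norm, denoted $\|\cdot\|_{1\to\infty}$, is the supremum of the moduli of the matrix entries.

**Theorem 1** ([3, Theorem 1.1]). *If $H\in\mathcal{PT}$ and $\varepsilon>0$, then*
$$\|e^{-itH}\|_{1\to\infty}\le C_{H,\varepsilon}\,\langle t\rangle^{-1/3+\varepsilon}\qquad(t\in\mathbb R).$$

### Previous results

The free operator disperses at the rate $t^{-1/3}$ [10]. For $q$-periodic potentials, Mi and Zhao [8] obtained the exponent $\min\{1/3,1/(q+1)\}$. Damanik, Fillman and Young [4] obtained $1/3$ for every period, without quantitative control of the constant. Bambusi and Zhao [2] treated small analytic quasi-periodic potentials.

Theorem 1 is due to Black, Damanik, Fillman and Young [3], and theirs is the only proof I know of. The difficulty is to control the constant in the periodic estimate. This requires a lower bound on $|E''|+|E'''|$ for the band functions $E$, and a bound on the variation of the Floquet eigenprojections.

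For the first, [3] proves that the equilibrium density $\rho_\Sigma$ of a finite-gap set satisfies $(\rho_\Sigma^{-2})''\le-2\pi^2$. The proof compares Green's functions by means of a nodal domain argument and Hopf's lemma. The result is then combined with a minimization argument and a lower bound on band lengths. For the second, [3] expresses the projections through adjugate matrices and counts intervals of monotonicity.

### What is new

We prove Theorem 1 in full without any of these ingredients. The periodic estimate comes from three observations.

1. On a band, the second derivative of the density of states is the integral of a nonnegative function. The tail of that integral, far from the spectrum, already gives a sufficient lower bound.
2. Differentiating the equation $\Delta(E(\theta))=2\cos\theta$, where $\Delta$ is the discriminant, shows that $E'$ and $E''$ cannot both be small. Together with the first observation, this controls $E'''$ wherever $E''$ is small.
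3. First-order perturbation theory bounds the variation of the projections at the cost of one factor $\log t$, which is harmless in Theorem 1.

Open, closed and nearly closed gaps are treated alike.

The proof of Theorem 1 is complete at the end of Section 4. Section 5 is a supplement that proves the following stronger statement.

**Theorem 2.** *For each $R\ge1$ there is $\eta_0(R)$ with the following property. Let $H_k$ be $R$-bounded and $q_k$-periodic, with $q_k$ a proper divisor of $q_{k+1}$. Suppose that $\|H-H_k\|\le Ae^{-\eta q_{k+1}}$ for some $A>0$ and some $\eta>\eta_0(R)$. Then*
$$\|e^{-itH}\|_{1\to\infty}\le C_H\,|t|^{-1/3}(\log|t|)^{74}\qquad(|t|\ge2).$$
*In particular, this bound holds for every $H\in\mathcal{PT}$.*

For a fixed large $\eta$, the previous result [3, Remark 5.1] was decay with an $\eta$-dependent exponent below $1/3$. The power $74$ has not been optimized.

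### Credit and scope

The use of van der Corput's lemma on the bands follows [4], and the approximation by Duhamel's formula follows [3]. The integral formula (6) below and the chain rule computation after it appear in [4, Section 2], where they give the qualitative statement $|E''|+|E'''|>0$. We reprove them and make them quantitative. Section 5 compares consecutive periods in the spirit of Han and Gomez Solis [6] and Gomez Solis [5, Section 2].

We do not reprove the other results of [3], such as the convexity theorem, the periodic bound without the factor $\log t$, or the theorem on generic recurrence. Theorem 1 needs none of them.

## 2. Three textbook facts

**Poisson representation** [1, Chapter 7]. If $\gamma\ge0$ is harmonic in the upper half-plane and continuous up to $\mathbb R$, then for some $b\ge0$,
$$\gamma(x+iy)=by+\frac y\pi\int_{\mathbb R}\frac{\gamma(s)\,ds}{(s-x)^2+y^2}\qquad(y>0).$$

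**Van der Corput's lemma** [11, Chapter VIII, §1.2]. Let $\phi$ and $f$ be smooth on a compact interval $J$, with $\phi$ real. If $r\in\{2,3\}$ and $|\phi^{(r)}|\ge\mu>0$ on $J$, then, with an absolute constant $C$,
$$\Big|\int_Je^{i\phi}f\Big|\le C\mu^{-1/r}\Big(\sup_J|f|+\int_J|f'|\Big).$$

**Floquet theory** ([9, Sections 5.3–5.4], [7, Section 10.10]). Let $H$ be $R$-bounded and $q$-periodic, with $q\ge3$ and spectrum $\Sigma$. Let $H(\theta)$ be the Hermitian $q\times q$ matrix with diagonal $v_1,\dots,v_q$, off-diagonals $a_1,\dots,a_{q-1}$, and corners $H(\theta)_{q1}=\overline{H(\theta)_{1q}}=a_qe^{i\theta}$. For $1\le m,n\le q$ and $\ell\in\mathbb Z$,
$$(e^{-itH})_{m+\ell q,\,n}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\ell\theta}\,(e^{-itH(\theta)})_{mn}\,d\theta.\tag{2}$$
By periodicity, every entry of $e^{-itH}$ has this form. For $0<\theta<\pi$ the eigenvalues of $H(\theta)$ are simple, so the eigenvalues and unit eigenvectors can be chosen smooth in $\theta$.

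The discriminant is the polynomial
$$\Delta(z)=\operatorname{tr}(T_q\cdots T_1),\qquad T_n=\frac1{a_n}\begin{pmatrix}z-v_n&-1\\a_n^2&0\end{pmatrix}.$$
It satisfies
$$\Delta(z)-2\cos\theta=\frac{\det(z-H(\theta))}{a_1\cdots a_q},\tag{3}$$
and $\{z\in\mathbb C:\Delta(z)\in[-2,2]\}=\Sigma\subset[-3R,3R]$.

## 3. The periodic estimate

Let $H$ be periodic, as above. By (3) with $\theta=\pi/2$, we have $\Delta(z)=\prod_{j=1}^q(z-z_j)/a_j$ with all $z_j\in[-3R,3R]$. Hence
$$\begin{aligned}\Delta(s)&\ge2^q&&\text{for }s\ge5R,\\ |\Delta'(z)|,\ |\Delta''(z)|&\le q^2(7R^2)^q\le(21R^2)^q&&\text{for }|z|\le4R.\end{aligned}\tag{4}$$

Call a number $M\ge(8R)^3$ *admissible* if $|\Delta'|\le M$ and $|\Delta''|\le M$ at all real points within distance $1/M$ of $\Sigma$. By (4), the number $M=(21R^2)^q$ is always admissible. Theorem 1 needs only this choice.

**Proposition 3.** *If $M$ is admissible, then, with an absolute constant $C$,*
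$$\|e^{-itH}\|_{1\to\infty}\le Cq\,M^6\,t^{-1/3}\log t\qquad(t\ge2).$$

*Proof.* Fix an eigenvalue branch $E(\theta)$ of $H(\theta)$, $0<\theta<\pi$. By (3), $\Delta(E)=2\cos\theta$. Differentiating twice gives
$$\Delta'(E)E'=-2\sin\theta,\qquad \Delta'(E)E''+\Delta''(E)(E')^2=-2\cos\theta.\tag{5}$$
In particular $E'\ne0$. So $E$ maps $(0,\pi)$ onto an open interval $B\subset\Sigma$, with analytic inverse $\vartheta=\arccos(\Delta/2)$. Put
$$w=|E'|\ \text{ on }(0,\pi),\qquad\rho=|\vartheta'|\ \text{ on }B.$$
Then $|w'|=|E''|$, $|w''|=|E'''|$ and $\rho(E)=1/w$.

**Step 1: $\rho''\ge1/M$ on $B$.**

For $z\in\mathbb C$, write $\Delta(z)=\lambda+\lambda^{-1}$ with $|\lambda|\ge1$, and put $\gamma(z)=\log|\lambda|\ge0$. This function is continuous on $\mathbb C$ and vanishes on $\Sigma$. Off $\Sigma$ we have $|\lambda|>1$, so there $\lambda$ is analytic and $\gamma$ is harmonic.

Near a point $x\in B$ we have $\lambda=e^{\pm i\vartheta(z)}$. Thus, as $y\downarrow0$,
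$$\gamma(x+iy)=|\operatorname{Im}\vartheta(x+iy)|=y\rho(x)+o(y).$$
Divide the Poisson representation of $\gamma$ by $y$ and let $y\downarrow0$. Monotone convergence gives
$$\rho(x)=b+\frac1\pi\int_{\mathbb R\setminus B}\frac{\gamma(s)\,ds}{(s-x)^2}\qquad(x\in B).\tag{6}$$
Since $B$ is open, we may differentiate twice under the integral sign. For $s\ge5R$, (4) gives $2\cosh\gamma(s)=\Delta(s)\ge8$, so $\gamma(s)\ge2$. Keeping only this part of the integral, we obtain
$$\rho''(x)=\frac6\pi\int_{\mathbb R\setminus B}\frac{\gamma(s)\,ds}{(s-x)^4}\ge\frac{12}\pi\int_{5R}^\infty\frac{ds}{(s+3R)^4}=\frac4{\pi(8R)^3}\ge\frac1M.$$

**Step 2: Put $\delta=M^{-6}$. Wherever $|w'|\le\delta$, we have $w''\le-\delta$.**

Differentiating $\rho(E)=1/w$ twice gives $\rho''(E)=\big(3(w')^2-ww''\big)/w^5$. So Step 1 says that
$$w''\le\frac{3(w')^2}{w}-\frac{w^4}{M}.\tag{7}$$
On the other hand, (5) gives
$$2\le2|\sin\theta|+2|\cos\theta|\le M\big(w+w^2+|w'|\big).$$
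If $|w'|\le\delta$, then $w+w^2\ge1/M$, and hence $w\ge1/(2M)$. Since $M\ge512$, (7) now yields
$$w''\le6M^{-11}-\tfrac1{16}M^{-5}\le-M^{-6}.$$

**Step 3: If $u(\theta)$ is a unit eigenvector for $E(\theta)$ and $f=u_m\overline{u_n}$, then $|f'|\le M^3/\sin\theta$.**

Take $u$ smooth. Multiplying $u$ by a phase does not change $f$, so we may assume $u'\perp u$. Let $g(\theta)$ be the distance from $E(\theta)$ to the other eigenvalues of $H(\theta)$. Differentiating the eigenvalue equation gives
$$(H(\theta)-E)\,u'=(E'-H'(\theta))\,u,\qquad\text{where }\|H'(\theta)\|=a_q\le R.$$
Taking the inner product with $u$ gives $w\le R$. Taking norms then gives $g\|u'\|\le2R$.

We claim that $|\Delta'(E)|\le M^2g$. This is clear if $g\ge1/M$. Suppose $g<1/M$. By (3), $\Delta$ takes the same value at all eigenvalues of $H(\theta)$. By Rolle's theorem, $\Delta'$ vanishes within distance $g$ of $E$. The bound on $\Delta''$ then gives $|\Delta'(E)|\le Mg$, which proves the claim.

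By (5), $2\sin\theta=|\Delta'(E)|\,w\le RM^2g$. Therefore
$$|f'|\le2\|u'\|\le\frac{4R}{g}\le\frac{2R^2M^2}{\sin\theta}\le\frac{M^3}{\sin\theta}.$$

**Step 4: Conclusion.**

Since $H(-\theta)=H(\theta)^{\mathsf T}$, the part of (2) over $(-\pi,0)$ equals the part over $(0,\pi)$ with $(\ell,m,n)$ replaced by $(-\ell,n,m)$. Expanding in eigenvectors, each entry of $e^{-itH}$ is therefore $1/(2\pi)$ times a sum of $2q$ integrals of the form
$$I=\int_0^\pi e^{i(\ell\theta-tE(\theta))}f(\theta)\,d\theta,\qquad f=u_m\overline{u_n}.$$
As $|f|\le1$, the part of $I$ outside $J=[1/t,\pi-1/t]$ has modulus at most $2/t$. By Step 3,
$$\int_J|f'|\le2M^3\log\cot\frac1{2t}\le4M^3\log t.$$

By Step 2, the function $w'$ has negative derivative wherever it equals $\delta$ or $-\delta$, so it takes each of these values at most once. These points cut $J$ into at most three intervals. On each of them, either $|E''|\ge\delta$ throughout, or $|E''|\le\delta$ throughout. In the second case $|E'''|\ge\delta$ throughout, again by Step 2.

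Apply van der Corput's lemma on each interval with $\mu=t\delta$. Since $(t\delta)^{-1/r}\le M^3t^{-1/3}$ for $r=2,3$, we get $|I|\le CM^6t^{-1/3}\log t$. ∎

## 4. Proof of Theorem 1

Replacing $q_k$ by $3q_k$ preserves (1), so we may assume $q_k\ge3$. The coefficients of $H_k$ converge uniformly to those of $H$, so all $H_k$ are $R$-bounded with a common $R$. The quantity $\|e^{-itH}\|_{1\to\infty}$ is even in $t$ and at most $1$, so it suffices to consider large positive $t$.

Let $k=k(t)$ be the least index with $\|H-H_k\|\le t^{-2}$. Duhamel's formula gives
$$\|e^{-itH}-e^{-itH_k}\|\le t\|H-H_k\|\le1/t.$$
If $M_k$ is admissible for $H_k$, Proposition 3 therefore gives
$$\|e^{-itH}\|_{1\to\infty}\le Cq_kM_k^6\,t^{-1/3}\log t+t^{-1}.\tag{8}$$

By (1), for each $\eta>0$ there is $A>0$ with $\|H-H_j\|\le Ae^{-\eta q_{j+1}}$ for all $j$. If $k>1$, the minimality of $k$ gives $t^{-2}<\|H-H_{k-1}\|\le Ae^{-\eta q_k}$. Hence
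$$q_{k(t)}\le\max\big\{q_1,\ \eta^{-1}\log(At^2)\big\}.\tag{9}$$
Since $\eta$ is arbitrary, $q_{k(t)}=o(\log t)$. With $M_k=(21R^2)^{q_k}$, the right side of (8) is thus $t^{-1/3+o(1)}$. ∎

## 5. Supplement: proof of Theorem 2

Both (8) and (9) hold under the hypothesis of Theorem 2, and (9) now gives $q_{k(t)}=O(\log t)$. So it suffices to find admissible constants $M_k=O(q_k^{12})$. Write $\Delta_k,\Sigma_k,\gamma_k$ for the objects attached to $H_k$.

For $|z|\le4R$, the matrices $T_n$ are bounded and Lipschitz in $(a_n,v_n)$, with constants depending only on $R$. Telescoping their product, we find $K=K(R)\ge21R^2$ such that the discriminants of any two $R$-bounded $q$-periodic Jacobi matrices $G,\widetilde G$ satisfy
$$|\Delta_G(z)-\Delta_{\widetilde G}(z)|\le K^q\|G-\widetilde G\|\qquad(|z|\le4R).\tag{10}$$
Put $\eta_0=\log(10K)$. After discarding finitely many $H_k$, we may assume that $q_1\ge3$ and that $\|H_{k+1}-H_k\|\le(10K)^{-q_{k+1}}$ for all $k$. Put $r_k=K^{-q_1}q_k^{-6}$. Since $q^6\le10^q$ for all $q\geq1$, we have $\|H_{k+1}-H_k\|\le r_{k+1}$.

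**Claim.** *If $z\in\mathbb C$ and $\operatorname{dist}(z,\Sigma_k)\le r_k$, then $|\Delta_k(z)|\le4$.*

For $k=1$, this follows from (4) and the bound $|\Delta_1|\le2$ on $\Sigma_1$.

Assume the claim for $k$. Put $N=q_{k+1}/q_k\ge2$, and let $\operatorname{dist}(z,\Sigma_{k+1})\le r_{k+1}$. Every point of $\Sigma_{k+1}$ is within $\|H_{k+1}-H_k\|$ of $\Sigma_k$. So there is $x\in\Sigma_k$ with
$$|z-x|\le2r_{k+1}=2N^{-6}r_k\le\frac{r_k}{8N^2}.$$
The Schwarz lemma on the disc of radius $r_k$ about $x$ gives
$$|\Delta_k(z)-\Delta_k(x)|\le6|z-x|/r_k\le N^{-2}.$$
Write $\Delta_k(z)=\lambda+\lambda^{-1}$, so that $|\Delta_k(z)\pm2|=|\lambda\pm1|^2/|\lambda|$. Since $\Delta_k(x)\in[-2,2]$,
$$4\cosh\gamma_k(z)=|\Delta_k(z)-2|+|\Delta_k(z)+2|\le4+2N^{-2}\le4\cosh(1/N).$$
Thus $\gamma_k(z)\le1/N$.

Now regard $H_k$ as $q_{k+1}$-periodic. Because $\det T_n=1$, its discriminant at $z$ is then $\lambda^N+\lambda^{-N}$, which has modulus at most $2\cosh1$. By (10),
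$$|\Delta_{k+1}(z)|\le2\cosh1+10^{-q_{k+1}}<4.$$
This proves the claim.

By Cauchy's estimates, $|\Delta_k'|$ and $|\Delta_k''|$ are at most $32r_k^{-2}$ within distance $r_k/2$ of $\Sigma_k$. Hence $M_k=(8R)^3r_k^{-2}=O(q_k^{12})$ is admissible, and (8) gives the stated bound.

It remains to check that every $H\in\mathcal{PT}$ satisfies the hypothesis, that is, that the periods can be taken strictly increasing. If $q_k\to\infty$, keep only the indices with $q_k<q_{k+1}$; this preserves (1). Otherwise $H$ is periodic, of period $q$ say, and we take $H_k=H$ and $q_k=2^kq$. ∎
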